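\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{questionA}{Question A}
\newtheorem*{questionB}{Question B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\aconv}{aconv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\ff}{\mathbf f}
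\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\title[Numerical index one without $c_0$ or $\ell_1$]{Banach spaces with
numerical index one containing neither $c_0$ nor $\ell_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct real and complex infinite-dimensional Banach spaces with
numerical index one that have separable duals and are saturated with
$\ell_2$. This answers in the negative the question whether numerical index
one, or the alternative Daugavet property, forces a copy of $c_0$ or
$\ell_1$. We also obtain a real hereditarily indecomposable space with
numerical index one. The norms come from a renorming theorem that extends the
known result for separable spaces containing $c_0$.
\end{abstract}

\maketitle

\section{Introduction}

We work over the field $\K=\R$ or $\K=\C$, and $\T$ stands for the scalars of
modulus one. A Banach space $X$ has \emph{numerical index one} if
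\[
  \|T\|=\sup\{|f(Tx)|:x\in X,\ f\in X^*,\ \|x\|=\|f\|=f(x)=1\}
\]
for every bounded operator $T\colon X\to X$. By a result of Duncan,
McGregor, Pryce, and White~\cite{DMPW1970}, this amounts to requiring
\begin{equation}\label{eq:ade}
  \max_{\zeta\in\T}\|\Id+\zeta T\|=1+\|T\|
\end{equation}
for every such $T$. Requiring~\eqref{eq:ade} only for rank-one operators
gives the \emph{alternative Daugavet property} of Mart\'in and
Oikhberg~\cite{MO2004}. The basic spaces with numerical index one are the
$C(K)$- and $L_1(\mu)$-spaces. The survey~\cite{KMP2006} and the
book~\cite{KMMP2018} describe the theory in detail.

Numerical index one restricts the isomorphic type of a space. L\'opez,
Mart\'in, and Pay\'a~\cite{LMP1999} proved that a real space with numerical
index one contains $c_0$ or $\ell_1$ as soon as its unit ball has infinitely
many denting points. It follows that such a space contains $\ell_1$ if it is
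infinite-dimensional and has the Radon--Nikod\'ym property. Their theorem led
to the problem of removing the assumption on denting points.

\begin{questionA}[{see \cite{LMP1999,KMP2006}}]
Does every infinite-dimensional real Banach space with numerical index one
contain an isomorphic copy of $c_0$ or $\ell_1$?
\end{questionA}

The known partial answers place $\ell_1$ in the dual. For an
infinite-dimensional real space $X$ with numerical index one, an embedding of
$\ell_1$ into $X^*$ was obtained in~\cite{LMP1999} when $X$ is Asplund, by
Kadets, Mart\'in, Mer\'i, and Pay\'a~\cite{KMMP2009} when $X$ is lush, and by
Avil\'es, Kadets, Mart\'in, Mer\'i, and Shepelska~\cite{AKMMS2010} in general.
In the opposite direction, Boyko, Kadets, Mart\'in, and
Mer\'i~\cite{BKMM2009} showed that every separable space containing $c_0$ can
be renormed to have numerical index one.

A copy of $\ell_1$ does appear in $X$ itself if the sign in~\eqref{eq:ade} is
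prescribed. Langemets~\cite{Langemets2026} recently proved that a real space
of dimension greater than one has the Daugavet property if
$\|\Id+T\|=1+\|T\|$ for all rank-one operators of nonnegative trace, or for
all those of nonpositive trace. Spaces with the Daugavet property contain
$\ell_1$ by~\cite{KSSW2000}. When the sign is left free, one may also ask for
much less than in Question~A.

\begin{questionB}
Does every infinite-dimensional real Banach space with numerical index one
contain an unconditional basic sequence?
\end{questionB}

Both answers turn out to be negative. Recall that an infinite-dimensional
space is \emph{$\ell_p$-saturated} if each of its infinite-dimensional closed
subspaces contains a copy of $\ell_p$. It is \emph{hereditarily
indecomposable} if none of its closed subspaces is a topological direct sum of
two infinite-dimensional closed subspaces.

\begin{theorem*}
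There exist
\begin{itemize}
\item[(i)] for either scalar field and every $1<p<\infty$, an
$\ell_p$-saturated Banach space with numerical index one that has a Schauder
basis and a separable dual;
\item[(ii)] a separable real hereditarily indecomposable Banach space with
numerical index one.
\end{itemize}
None of these spaces contains $c_0$ or $\ell_1$, and the space in
\textup{(ii)} contains no unconditional basic sequence.
\end{theorem*}

We use the device of replacing an arbitrary
functional $f$ by $F=f+2g$, where $g$ is a functional whose values are under
control. The weight lets $g$ dictate the behaviour of $F$, and an estimate for
$F$ yields one for $f$ after subtracting $2g$. In~\cite{Langemets2026}, a similar sum
removes a sign restriction from a Daugavet-type condition. We apply the device
to a whole norming sequence at once, which turns a splitting property of some
points of one convex set into a splitting property of the entire open unit
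ball (Theorem~\ref{thm:renorming}). Norms of a similar shape were used by
Partington~\cite{Partington1982} and, in the presence of $c_0$,
in~\cite{BKMM2009}.

It then remains to find such a convex set in a space without $c_0$ or
$\ell_1$. We generate it freely, one dimension at a time, in the manner of
Poulsen's simplex~\cite{Poulsen1961}. Freeness allows us to lift successively
supported functionals to operators into finite-dimensional $L_1$-spaces, where
Khintchine's inequality rules out $c_0$. Only countably many liftings are
needed, and this keeps the dual separable. The passage to $\ell_p$-saturated
and hereditarily indecomposable spaces follows the interpolation ideas
of~\cite{DFJP1974,Neidinger1985,AF2000}. The two parts of the main theorem are
Theorems~\ref{thm:saturated} and~\ref{thm:hi}. Section~\ref{sec:comparison}
relates our renorming condition to the earlier ones.

\section{Main results}

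The closed unit ball and the unit sphere of $X$ are denoted by $B_X$ and
$S_X$, and $\aconv$ denotes the absolutely convex hull. Let $(e_m)$ be the
unit vector basis of the space $c_{00}$ of finitely supported sequences, and
let $(e_m^*)$ be the coordinate functionals. For $m\ge0$, let $E_m$ be the
span of $e_1,\dots,e_m$, and let $P_m$ be the coordinate projection onto
$E_m$. We identify the linear functionals on $c_{00}$ with $\K^\N$, equipped
with the topology of pointwise convergence.

\begin{definition}\label{def:splitting}
A \emph{splitting pair} in a Banach space $X$ consists of a nonempty bounded
absolutely convex set $K\subset X$ and a bounded operator $Q\colon X\to c_0$
with the following property. Whenever $x\in K$ and $v\in c_{00}$ satisfy
$\|Qx\|_\infty<2$ and $\|v\|_\infty<2$, there is $h\in X$ such that
\begin{equation}\tag{$S$}\label{eq:split}
  x\pm h\in K\qquad\text{and}\qquad Qh=v.
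\end{equation}
\end{definition}

The model is the pair $(4B_{c_0},\Id)$ in $c_0$. There $h$ does not depend on
$x$. Our examples rely on allowing it to do so.

\subsection{The renorming}

\begin{theorem}\label{thm:renorming}
Every separable Banach space with a splitting pair has an equivalent norm with
numerical index one.
\end{theorem}

\begin{proof}
Let $(K,Q)$ be a splitting pair in $X$. The set
\[
  U=K+\{b\in X:\|b\|<1,\ \|Qb\|_\infty<1\}
\]
is open, bounded, and absolutely convex, so it is the open unit ball of an
equivalent norm $\|\cdot\|_U$. Choose a sequence $(f_n)$ in $X^*$ with
$\|x\|_U=\sup_n|f_n(x)|$ for all $x$, in which each term is repeated
infinitely often. Put $g_n=e_n^*\circ Q$ and
\[
  F_n=f_n+2g_n,\qquad \nn{x}=\sup_n|F_n(x)|.
\]
Since $g_n(x)\to0$, we have $\limsup_n|F_n(x)|=\|x\|_U$. Together with
$2g_n=F_n-f_n$, this gives
\begin{equation}\label{eq:equiv}
  \max\{\|x\|_U,\|Qx\|_\infty\}\le\nn{x}\le\|x\|_U+2\|Qx\|_\infty.
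\end{equation}
Thus $\nn{\cdot}$ is an equivalent norm. We show that, for every $n\in\N$,
\begin{equation}\tag{$\bigstar$}\label{eq:faces}
  \nn{x}<1\quad\Longrightarrow\quad
  x\in\operatorname{conv}\{y\in X:|F_n(y)|=\nn{y}=1\}.
\end{equation}

Fix $n$ and $x$ as in~\eqref{eq:faces}, and choose $\theta\in(\frac23,1)$ with
$\nn{x}<\theta$. By~\eqref{eq:equiv}, we can write $x=\theta(k+b)$ with
$k\in K$, $\|b\|<1$, and $\|Qb\|_\infty<1$. Moreover,
\[
  \|Qk\|_\infty\le\theta^{-1}\|Qx\|_\infty+\|Qb\|_\infty<2,
\]
so~\eqref{eq:split} is available at $k$. Choose $N\ge n$ such that
$2|g_i(x)|\le1-\theta$ for all $i>N$, and consider the convex set
\[
  H=\{h\in X:x\pm h\in\theta U\text{ and }g_i(h)=0\text{ for all }i>N\}.
\]
Every $h\in H$ satisfies $\|h\|_U<\theta$, and hence $|f_i(h)|<\theta$ for all
$i$. If $v\in E_N$ and $\|v\|_\infty<2\theta$, then
applying~\eqref{eq:split} to $k$ and $v/\theta$ and multiplying by $\theta$
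produces $h\in H$ with $Qh=v$. Therefore, for every nonzero $a\in\K^N$,
\[
  \sup_{h\in H}\re\sum_{i=1}^Na_iF_i(h)
  \ge(4\theta-\theta)\sum_{i=1}^N|a_i|>2\sum_{i=1}^N|a_i|.
\]
By the finite-dimensional separation theorem, the convex set
$\{(F_i(h))_{i\le N}:h\in H\}$ contains every vector of supremum norm at most
$2$. In particular, there is $h\in H$ with $F_n(h)=2$ and $F_i(h)=0$ for all
other $i\le N$.

Let $-1\le t\le1$. For $i\le N$ with $i\ne n$, we have
$|F_i(x+th)|=|F_i(x)|<1$. For $i>N$, we have
\[
  |F_i(x+th)|\le\|x+th\|_U+2|g_i(x)|\le1.
\]
Finally, $F_n(x+th)=F_n(x)+2t$ has modulus less than one at $t=0$ and greater
than one at $t=\pm1$. Its modulus therefore equals one at some
$t_-\in(-1,0)$ and some $t_+\in(0,1)$. The points $y_\pm=x+t_\pm h$ satisfy
$|F_n(y_\pm)|=\nn{y_\pm}=1$, and $x$ lies between them. This
proves~\eqref{eq:faces}.

Now let $T$ be a bounded operator on $(X,\nn{\cdot})$, and let
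$\varepsilon>0$. There are $x$ and $n$ with $\nn{x}<1$ and
$|F_n(Tx)|>\nn{T}-\varepsilon$. By~\eqref{eq:faces}, some $y$ with
$|F_n(y)|=\nn{y}=1$ satisfies $|F_n(Ty)|>\nn{T}-\varepsilon$. The functional
$f=\overline{F_n(y)}F_n$ has norm one, $f(y)=1$, and
$|f(Ty)|>\nn{T}-\varepsilon$. Hence the new norm has numerical index one.
\end{proof}

\begin{remark}\label{rem:lush}
A space is \emph{lush}~\cite{BKMW2007} if, for all $x,y\in S_X$ and
$\varepsilon>0$, there is $f\in S_{X^*}$ such that the slice
$S=\{z\in B_X:\re f(z)>1-\varepsilon\}$ contains $x$ and
$\dist(y,\aconv S)<\varepsilon$. The norm just constructed is lush:
by~\eqref{eq:faces}, one can take for $f$ a unimodular multiple of any $F_n$
with $|F_n(x)|>1-\varepsilon$. So all spaces in the main theorem are lush.
\end{remark}

\subsection{A free splitting set}

For $j\in\N$, let $\nu(j)$ be the exponent of $2$ in the prime factorization
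of $j$. Then $\nu(j)<j$, and $\nu$ takes every nonnegative integer value
infinitely often.

We recursively define absolutely convex sets $K_m\subset E_m$ and a linear map
$Q\colon c_{00}\to c_{00}$, starting with $K_0=\{0\}$. Once $K_m$ and
$Q|_{E_m}$ are known, put
\[
  D_m=\{(x,v)\in K_m\times E_m:\|Qx\|_\infty\le2,\ \|v\|_\infty\le2\},
\]
and choose the pairs $(x_j,v_j)$ with $\nu(j)=m$ so that they form a dense
subset of $D_m$, repetitions being allowed. At step $m\ge1$, the pair
$(x_m,v_m)\in D_{\nu(m)}\subset D_{m-1}$ has already been chosen, and we set
\begin{equation}\label{eq:free}
  Qe_m=v_m,\qquad K_m=\aconv\bigl(K_{m-1}\cup\{x_m+e_m,\,x_m-e_m\}\bigr).
\end{equation}
For the rest of this section, $Q$ is this map, and
\[
  K_\infty=\bigcup_mK_m,\qquad K=\bigcup_{0<t<1}tK_\infty.
\]
From~\eqref{eq:free}, we get $e_m\in K_m$ and $P_{m-1}K_m\subset K_{m-1}$.
Hence $K_m$ is a neighbourhood of zero in $E_m$, and
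\begin{equation}\label{eq:Kfacts}
  P_mx\in K_m,\qquad |e_m^*(x)|\le1,\qquad \|Qx\|_\infty\le4
  \qquad(x\in K_\infty,\ m\in\N).
\end{equation}

\begin{lemma}\label{lem:free}
If $x\in K$ and $v\in c_{00}$ satisfy $\|Qx\|_\infty<2$ and $\|v\|_\infty<2$,
then \eqref{eq:split} holds for some $h\in c_{00}$.
\end{lemma}

\begin{proof}
Choose $m$ with $x,v\in E_m$. Let $G$ be the set of pairs
$(x',v')\in E_m\times E_m$ for which there is $h'\in c_{00}$ with
$x'\pm h'\in K_\infty$ and $Qh'=v'$. This set is convex and contains a dense
subset of $D_m$. A convex set in a finite-dimensional space contains the
interior of its closure, so $G$ contains the interior of $D_m$.

By~\eqref{eq:Kfacts}, we have $x\in sK_m$ for some $0<s<1$. If $t\in(s,1)$ is
close enough to $1$, then $(x/t,v/t)$ is an interior point of $D_m$. For the
corresponding $h'$, the vector $h=th'$ satisfies
$x\pm h\in tK_\infty\subset K$ and $Qh=v$.
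\end{proof}

\subsection{Lifting functionals to $L_1$}

Fix $N\in\N$. Equip $\Omega_N=\{-1,1\}^N$ with the uniform probability, write
$\E$ for the expectation, and let $r_1,\dots,r_N$ be the coordinate functions.

\begin{lemma}\label{lem:target}
There are absolutely convex sets
$\{0\}=C_0\subset C_1\subset\dots\subset C_N\subset B_{L_1(\Omega_N)}$ and
functionals $\varphi_1,\dots,\varphi_N$ on $L_1(\Omega_N)$ of norm at most $2$
such that, for $1\le j\le N$,
\begin{itemize}
\item[(i)] $\varphi_j$ vanishes on $C_{j-1}$;
\item[(ii)] if $u\in C_j$, $t\in\K$, and $|\varphi_j(u)\pm t|\le1$, then there
is $w\in L_1(\Omega_N)$ with $u\pm w\in C_j$ and $\varphi_j(w)=t$.
\end{itemize}
\end{lemma}

For real scalars, $C_j$ will simply be the unit ball of the space of functions
of $r_1,\dots,r_j$. The description below covers both fields.

\begin{proof}
Let $d\zeta$ be the Haar probability on $\T$. For $|z|\le1$, put
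$\rho_z(\zeta)=1+\re(z\bar\zeta)\ge0$. Then $\int\rho_z(\zeta)\,d\zeta=1$ and
$\int\zeta\rho_z(\zeta)\,d\zeta=\kappa z$, where $\kappa=1$ in the real case
and $\kappa=\frac12$ in the complex case. Let $\Pi_j$ be the set of
nonnegative functions of $r_1,\dots,r_j$ with expectation one. Define $C_j$ as
the set of all functions
\[
  u_j(z,\pi)=r_j\int_\T\zeta\rho_z(\zeta)\pi(\zeta)\,d\zeta,
\]
where $|z|\le1$ and $\pi\colon\T\to\Pi_j$ is Borel. Put
$\varphi_j(u)=\kappa^{-1}\E(r_ju)$. Then $\|u_j(z,\pi)\|_1\le1$ and
$\varphi_j(u_j(z,\pi))=z$. Assertion (i) holds because the members of
$C_{j-1}$ are functions of $r_1,\dots,r_{j-1}$.

Let $0\le\lambda\le1$ and $z''=\lambda z+(1-\lambda)z'$. For each $\zeta$, the
function $\lambda\rho_z(\zeta)\pi(\zeta)+(1-\lambda)\rho_{z'}(\zeta)\pi'(\zeta)$
is nonnegative and has expectation $\rho_{z''}(\zeta)$. It therefore equals
$\rho_{z''}(\zeta)\pi''(\zeta)$ for a Borel map $\pi''\colon\T\to\Pi_j$. Thus
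$C_j$ is convex. It is absolutely convex because
$\eta\,u_j(z,\pi)=u_j(\eta z,\pi(\bar\eta\,\cdot))$ for $\eta\in\T$.

To see that $C_{j-1}\subset C_j$ for $j\ge2$, let $u=u_{j-1}(z,\pi)$ and
$s=r_{j-1}r_j$. Set
\[
  \pi'(\zeta)=\mathbf 1_{\{s=1\}}\rho_z(\zeta)\pi(\zeta)
             +\mathbf 1_{\{s=-1\}}\rho_z(-\zeta)\pi(-\zeta).
\]
The sign $s$ is symmetric and independent of $r_1,\dots,r_{j-1}$, and
$\rho_z(\zeta)+\rho_z(-\zeta)=2$. Hence $\pi'(\zeta)\in\Pi_j$. Substituting
$-\zeta$ for $\zeta$ in the second term gives
\[
  u_j(0,\pi')=r_js\int_\T\zeta\rho_z(\zeta)\pi(\zeta)\,d\zeta=u.
\]

Finally, let $u=u_j(z,\pi)$ and $|z\pm t|\le1$. The function
$w=r_j\int\zeta\re(t\bar\zeta)\pi(\zeta)\,d\zeta$ satisfies
$u\pm w=u_j(z\pm t,\pi)$, which proves (ii).
\end{proof}

We fix one choice $w=w_j(u,t)$ in (ii) for every admissible $j$, $u$, and $t$.
Call an $N$-tuple $\ff=(f_1,\dots,f_N)$ of linear functionals on $c_{00}$ a
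\emph{chain} if $|f_j|\le1$ on $K_\infty$ for all $j$, and
\begin{equation}\label{eq:chain}
  f_i(e_k)f_j(e_l)=0\qquad\text{whenever }i<j\text{ and }k\ge l.
\end{equation}
Thus the supports are successive, and some of them may be empty.
By~\eqref{eq:Kfacts}, the tuple $\ff P_m=(f_1P_m,\dots,f_NP_m)$ is again a
chain.

\begin{lemma}\label{lem:lifting}
One can assign to every chain $\ff$ a linear map
$T_\ff\colon c_{00}\to L_1(\Omega_N)$ so that
\begin{itemize}
\item[(i)] $\|T_\ff x\|_1\le1$ for all $x\in K_\infty$;
\item[(ii)] $|f_j(x)|\le2\|T_\ff x\|_1$ whenever $x\in E_m$ and
$f_{j+1},\dots,f_N$ vanish on $E_m$;
\item[(iii)] $T_\ff P_m=T_{\ff P_m}$ for all $m\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $j(m)$ be the largest $j$ for which $f_j$ does not vanish on $E_m$, with
$j(m)=0$ if there is none. We define $T=T_\ff$ on $E_m$ by recursion on $m$ so
that
\begin{equation}\label{eq:invariant}
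  T(K_m)\subset C_{j(m)}\qquad\text{and}\qquad
  \varphi_j\circ T=f_j\text{ on }E_m\quad\text{for }j\ge\max\{j(m),1\}.
\end{equation}
For $m=0$, there is nothing to do. Suppose that~\eqref{eq:invariant} holds for
$m-1$.

If $f_j(e_m)=0$ for all $j$, put $Te_m=0$. Then $j(m)=j(m-1)$ and
$T(K_m)=T(K_{m-1})$, so~\eqref{eq:invariant} persists.

Otherwise, \eqref{eq:chain} shows that $f_j(e_m)\ne0$ for exactly one $j$, and
that $j=j(m)\ge j(m-1)$. Hence $Tx_m\in C_j$ and
\[
  |\varphi_j(Tx_m)\pm f_j(e_m)|=|f_j(x_m\pm e_m)|\le1.
\]
Put $Te_m=w_j(Tx_m,f_j(e_m))$. Then $T(x_m\pm e_m)\in C_j$, so
$T(K_m)\subset C_j$ by~\eqref{eq:free}. Also $\varphi_j(Te_m)=f_j(e_m)$. For
$i>j$, both $f_i$ and $\varphi_i\circ T$ vanish on $E_m$, the latter by
Lemma~\ref{lem:target}(i) and because $K_m$ spans $E_m$. This completes the
recursion.

Assertions (i) and (ii) follow from~\eqref{eq:invariant}. The recursion for
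$\ff P_m$ agrees with that for $\ff$ during the first $m$ steps and gives zero
afterwards, which is (iii).
\end{proof}

\subsection{The $\ell_p$-saturated examples}

Call a nonempty set $W\subset\K^\N$ \emph{admissible} if it has the following
properties:
\begin{itemize}
\item $W$ is countable and compact;
\item $|f|\le1$ on $K_\infty$ and $fP_m\in W$ for all $f\in W$ and $m\ge0$;
\item $\{f(e_m):f\in W\}$ is finite for every $m\in\N$.
\end{itemize}
For an admissible set $W$ and $N\in\N$, let $W^{[N]}$ consist of the
functionals
\[
  x\longmapsto\E(\psi\,T_\ff x),
\]
where $\ff$ is a chain of length $N$ with entries in $\frac12(W-W)$ and
$\psi\colon\Omega_N\to\{-1,1\}$ is arbitrary. Taking for $\psi$ the sign of
the real or the imaginary part of $T_\ff x$, we see that every such chain
satisfies
\begin{equation}\label{eq:norming}
  \sup_{f\in W^{[N]}}|f(x)|\ge\tfrac12\|T_\ff x\|_1\qquad(x\in c_{00}).
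\end{equation}

\begin{lemma}\label{lem:admissible}
If $W$ is admissible, then so is $W^{[N]}$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the set of chains of length $N$ with entries in
$\frac12(W-W)$. Condition~\eqref{eq:chain} is closed, so $\mathcal F$ is
countable and compact. For each $m$, the map $\ff\mapsto\ff P_m$ sends
$\mathcal F$ continuously onto a finite subset of $\mathcal F$, and is
therefore locally constant. By Lemma~\ref{lem:lifting}(iii), the map
$\ff\mapsto T_\ff e_m$ is locally constant and has finite range. As there are
only finitely many $\psi$, the set $W^{[N]}$ is a finite union of continuous
images of $\mathcal F$, and its members take finitely many values at each
$e_m$. The remaining requirements follow from Lemma~\ref{lem:lifting}(i)
and~(iii).
\end{proof}

Put $g_n=e_n^*\circ Q$ and
\[
  W_0=\{e_n^*:n\in\N\}\cup\{\tfrac14g_n:n\in\N\}
      \cup\{\tfrac14g_nP_m:n\in\N,\ m\ge0\}.
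\]
Since $v_m\in E_{m-1}$, we have $g_n(e_m)=0$ for $n\ge m$. Thus the members of
$W_0$ take finitely many values at each $e_m$, and every sequence in $W_0$
along which $n\to\infty$ tends to zero. For fixed $n$, we have
$g_nP_m\to g_n$. Hence $W_0$ is compact, and it is admissible
by~\eqref{eq:Kfacts}. Define admissible sets and seminorms by
\[
  W_j=W_{\nu(j)}^{[16^j]}\quad(j\ge1),\qquad
  q_j(x)=\max_{f\in W_j}|f(x)|\quad(j\ge0).
\]
For $1<p<\infty$, let $Y_p$ be the completion of $c_{00}$ under
\[
  \|x\|=\Bigl(\sum_{j=0}^\infty\bigl(2^{-j}q_j(x)\bigr)^p\Bigr)^{1/p}.
\]
This expression is at most $2$ on $K_\infty$, so it is finite on $c_{00}$. It
is a norm because $W_0$ contains the coordinate functionals. The projections
$P_m$ are contractive, so $(e_m)$ is a Schauder basis of $Y_p$. Evaluation on
$W_j$ extends to a bounded operator $R_j\colon Y_p\to C(W_j)$, and we continue
to write $q_j(x)=\|R_jx\|$.

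\begin{proposition}\label{prop:singular}
Every operator $R_i\colon Y_p\to C(W_i)$ is strictly singular.
\end{proposition}

\begin{proof}
Suppose that $R_i$ is bounded below on an infinite-dimensional closed subspace
$Z$. For a countable compact space $W$, every infinite-dimensional closed
subspace of $C(W)$ contains $c_0$, by a theorem of Pe\l czy\'nski and
Semadeni~\cite{PS1959}. Thus $Z$ contains a weakly null sequence on which
$q_i$ is bounded away from zero and whose finite sums with arbitrary signs are
uniformly bounded. (In the complex case, it suffices to apply the real theorem
to the underlying real spaces.) After passing to a subsequence and making a
summable perturbation, we obtain $\delta,M>0$, integers $0\le m_0<m_1<\cdots$,
and vectors $b_k\in c_{00}$ supported in $(m_{k-1},m_k]$ such that
\[
  q_i(b_k)\ge\delta\qquad\text{and}\qquad
  \Bigl\|\sum_{k=1}^N\varepsilon_kb_k\Bigr\|\le M
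\]
for all $k$, all $N$, and all signs $\varepsilon_k$.

Choose $f_k'\in W_i$ with $|f_k'(b_k)|\ge\delta$, and put
$f_k=\frac12(f_k'P_{m_k}-f_k'P_{m_{k-1}})$. Let $j$ satisfy $\nu(j)=i$, and
let $N=16^j$. Then $\ff=(f_1,\dots,f_N)$ is a chain with entries in
$\frac12(W_i-W_i)$. By Lemma~\ref{lem:lifting}(ii), the functions
$u_k=T_\ff b_k$ satisfy $\|u_k\|_1\ge\delta/4$ for $k\le N$. The Khintchine
and Cauchy--Schwarz inequalities give an absolute constant $c>0$ such that
\[
  \max_{\varepsilon_k=\pm1}\Bigl\|\sum_{k=1}^N\varepsilon_ku_k\Bigr\|_1
  \ge c\,\E\Bigl(\sum_{k=1}^N|u_k|^2\Bigr)^{1/2}
  \ge\frac c{\sqrt N}\sum_{k=1}^N\|u_k\|_1\ge\frac{c\delta}4\,4^j.
\]
For a maximizing choice of signs, \eqref{eq:norming} yields
\[
  M\ge2^{-j}q_j\Bigl(\sum_{k=1}^N\varepsilon_kb_k\Bigr)
   \ge\frac{c\delta}8\,2^j.
\]
This is impossible, because $\nu(j)=i$ for infinitely many $j$.
\end{proof}

We can now answer Question~A.

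\begin{theorem}\label{thm:saturated}
Let $1<p<\infty$. The space $Y_p$ is $\ell_p$-saturated, has a separable dual,
and admits an equivalent norm with numerical index one. It contains neither
$c_0$ nor $\ell_1$.
\end{theorem}

\begin{proof}
The map $x\mapsto(2^{-j}R_jx)_j$ embeds $Y_p$ isometrically into
$\bigl(\sum_jC(W_j)\bigr)_{\ell_p}$. Each $W_j$ is countable, so this sum has
a separable dual, and hence so does $Y_p$.

Let $Z$ be an infinite-dimensional closed subspace of $Y_p$. Finite sums of
strictly singular operators are strictly singular. Therefore
Proposition~\ref{prop:singular} gives
\begin{equation}\label{eq:small}
  \inf_{z\in S_Z}\sum_{j=0}^Jq_j(z)=0\qquad(J\ge0).
\end{equation}
Choose $z_k\in S_Z$ with $q_j(z_k)\to0$ for every $j$. By a gliding hump
argument, a subsequence is an arbitrarily small summable perturbation of unit
vectors supported on disjoint sets of summands of the $\ell_p$-sum. Such a
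subsequence is equivalent to the unit vector basis of $\ell_p$. Thus $Y_p$ is
$\ell_p$-saturated. Since $\ell_p$ embeds into neither $c_0$ nor $\ell_1$,
these two spaces do not embed into $Y_p$.

Finally, $K$ is bounded in $Y_p$, and
$\|Qx\|_\infty\le4q_0(x)\le4\|x\|$ for $x\in c_{00}$. So $Q$ extends to a
bounded operator from $Y_p$ into $c_0$, and $(K,Q)$ is a splitting pair by
Lemma~\ref{lem:free}. Theorem~\ref{thm:renorming} supplies the required norm.
\end{proof}

\subsection{The hereditarily indecomposable example}

In this subsection, the scalars are real. Following
Neidinger~\cite{Neidinger1985}, a bounded absolutely convex subset $C$ of a
Banach space $Y$ is called \emph{thin} if, for every infinite-dimensional
closed subspace $Z$ of $Y$, there is $\varepsilon>0$ such that
$B_Z\not\subset\lambda C+\varepsilon B_Y$ for all $\lambda>0$. We need the
following factorization theorem of Argyros and Felouzis.

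\begin{proposition}[{\cite{AF2000}}]\label{prop:af}
Let $S\colon V\to Y$ be a bounded operator between separable real Banach
spaces such that $\overline{S(B_V)}$ is thin. Then $S$ factors through a
hereditarily indecomposable Banach space.
\end{proposition}

Splitting pairs survive such a factorization, and this answers Question~B.

\begin{theorem}\label{thm:hi}
There is a separable real hereditarily indecomposable Banach space with
numerical index one. It contains no unconditional basic sequence.
\end{theorem}

\begin{proof}
We first check that the closure of $K_\infty$ is thin in $Y_2$. Let $Z$ be an
infinite-dimensional closed subspace, let $\lambda>0$, and choose $J$ with
$\lambda2^{-J}<\frac14$. The seminorm
\[
  \tau(x)=\Bigl(\sum_{j>J}4^{-j}q_j(x)^2\Bigr)^{1/2}\le\|x\|
\]
is at most $\frac14$ on $\lambda\overline{K_\infty}$. By~\eqref{eq:small},
there is $z\in S_Z$ with $\tau(z)>\frac34$. Hence
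$z\notin\lambda\overline{K_\infty}+\frac12B_{Y_2}$, as required.

Let $V$ be the completion of $c_{00}$ under the Minkowski functional of
$K_\infty$, which is a norm by~\eqref{eq:Kfacts}. The identity of $c_{00}$
extends to a bounded operator $S\colon V\to Y_2$ with
$\overline{S(B_V)}=\overline{K_\infty}$. By Proposition~\ref{prop:af}, there
are a hereditarily indecomposable space $X$ and bounded operators
$A\colon V\to X$ and $B\colon X\to Y_2$ with $S=BA$. As $A$ is injective on
$c_{00}$, the closure of $A(c_{00})$ is infinite-dimensional. Replacing $X$ by
this closure, we may assume that $X$ is separable.

The set $A(K)$ is bounded and absolutely convex, and $QBAx=Qx$ for
$x\in c_{00}$. By Lemma~\ref{lem:free}, $(A(K),QB)$ is a splitting pair in
$X$, so Theorem~\ref{thm:renorming} applies. The last assertion holds because
the closed span of an unconditional basic sequence is the direct sum of the
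closed spans of its odd and even terms.
\end{proof}

\section{Comparison with earlier conditions}\label{sec:comparison}

We now place the existence of a splitting pair between the sufficient
condition of~\cite{BKMM2009} and the necessary condition of~\cite{AKMMS2010}.

\begin{proposition}\label{prop:comparison}
Let $X$ be a separable Banach space.
\begin{itemize}
\item[(i)] If a closed subspace of $X$ has a splitting pair, then so does $X$.
In particular, this holds if $X$ contains a copy of $c_0$ or of some $Y_p$.
\item[(ii)] If $X$ has a splitting pair, then $X$ fails the Radon--Nikod\'ym
property.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Splitting pairs are preserved by isomorphisms. By Sobczyk's
theorem~\cite{Sobczyk1941}, a bounded operator from a subspace of a separable
space into $c_0$ extends to a bounded operator from the whole space into
$c_0$. Extending the operator does not affect~\eqref{eq:split}.

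(ii) Let $(K,Q)$ be a splitting pair. Start at $0\in K$ and, at step $n$,
split each point obtained in the previous step by using~\eqref{eq:split} with
$v=e_n$. This is always possible, since $Q$ maps these points to vectors of
the form $\pm e_1\pm\dots\pm e_{n-1}$. We obtain a bounded infinite dyadic
tree in which each point is the midpoint of two successors at distance at
least $1/\|Q\|$ from it. Such a tree is not dentable.
\end{proof}

Part (i) and Theorem~\ref{thm:renorming} recover the renorming theorem
of~\cite{BKMM2009}. The same renorming also shows that counterexamples to
Question~A can have any separable complemented subspace that is not excluded
by definition.

\begin{corollary}\label{cor:complemented}
Let $Z$ be a separable Banach space containing neither $c_0$ nor $\ell_1$.
Then $Z$ is isometric to a $1$-complemented subspace of a separable space with
numerical index one that contains neither $c_0$ nor $\ell_1$.
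\end{corollary}

\begin{proof}
The space $X=Y_2\oplus_\infty Z$ contains neither $c_0$ nor $\ell_1$, because
a copy of either space in a direct sum yields a copy in one of the summands.
If $(K,Q)$ is the splitting pair of $Y_2$, then $K\times\{0\}$ and the
operator $(y,z)\mapsto Qy$ form a splitting pair in $X$. Apply the proof of
Theorem~\ref{thm:renorming} to this pair. The set $U$ is the product of a
subset of $Y_2$ and the open unit ball of $Z$. Hence~\eqref{eq:equiv} gives
$\nn{(0,z)}=\|z\|\le\nn{(y,z)}$ for all $y$ and $z$.
\end{proof}

For a separable infinite-dimensional real space $X$, the conditions are
ordered as follows:
\[
\begin{gathered}
  X\supset c_0\ \overset{\text{(a)}}{\Longrightarrow}\
  X\text{ has a splitting pair}\\
  \overset{\text{(b)}}{\Longrightarrow}\
  X\text{ can be renormed to have numerical index one}
  \ \overset{\text{(c)}}{\Longrightarrow}\ X^*\supset\ell_1.
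\end{gathered}
\]
Implication (c) is the theorem of~\cite{AKMMS2010}. It shows that, in the real
case, the separable dual in our main theorem cannot be improved to a separable
bidual. Theorem~\ref{thm:saturated} shows that (a) cannot be reversed. Two
classical spaces do the same for (b) and (c).

\begin{example}\label{ex:l1}
The space $\ell_1$ has numerical index one but has no splitting pair.
\end{example}

\begin{proof}
It is an $L_1(\mu)$-space with the Radon--Nikod\'ym property, so
Proposition~\ref{prop:comparison}(ii) applies.
\end{proof}

\begin{example}\label{ex:bd}
There is a separable real space whose dual contains $\ell_1$ and which has no
equivalent norm with numerical index one.
\end{example}

\begin{proof}
Bourgain and Delbaen~\cite{BD1980} constructed a space with the
Radon--Nikod\'ym property whose dual is isomorphic to $\ell_1$. Having a
separable dual, it does not contain $\ell_1$. The result of~\cite{LMP1999}
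quoted in the introduction excludes numerical index one for every equivalent
norm.
\end{proof}

\section*{AI disclosure statement}
This paper, including its proofs, was written by an AI model.

\end{document}
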